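# Scaling of the charging energy in an arbitrary network of quantum dots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how quantum charge fluctuations reduce the charging energies of any finite network of metallic dots joined by point contacts. The renormalized charging matrix is found up to bounded factors, including all logarithms, for arbitrary transmissions $T_e$ of the channels. Its eigenvalues scale with exponents given by Kirchhoff's laws. Apart from explicit logarithms, its determinant is the bare determinant times $\prod_e\sqrt{1-T_e}$, whatever the geometry. When the channels close at well separated energies we also obtain the full gate dependence of the ground state energy. For a double dot with five equal contacts the charging energy scales with the power $5/2$ of $1-T$, where the single-dot law would give the power 3.

## 1. Introduction

A metallic dot holds a well defined number of electrons only as long as its contacts reflect. When they are opened, charge fluctuations lower the charging energy from its bare value $U$ to an effective value $U^*$. For a dot with $N_c$ spin-degenerate point contacts of transmission $T$, Flensberg [1] obtained from a Luttinger liquid description the scaling law

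$$U^*\sim U(1-T)^{N_c}. \tag{1}$$

Flensberg and Molenkamp [2] showed that this law accounts for two experiments on a double dot. In each of them only one connection was opened, either between one dot and the leads or between the two dots.

The single dot has since been studied in detail. Matveev [3] solved the cases of one and two nearly open channels, and found a logarithmic factor in the second. Nazarov [4] showed that for many channels the suppression factor is $\prod_e\sqrt{1-T_e}$. Lukyanov [5] proposed an exact partition function for the field theory that describes equal channels. The square root dependence has been observed by Jezouin *et al.* [6].

For coupled dots, the existing results concern particular geometries. These include two dots with one open connection [7], chains [8,9], and recently circuits of two and three dots with five and six channels [10,11]. A double dot with open contacts has also been realized [12]. We know of no counterpart of Eq. (1) for a general circuit. The difficulty is that the exponent of each channel depends on which other channels are open, and different channels close at different energies.

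Here we solve this problem for any number of dots, any connections and any transmissions $0\le T_e<1$. The charging energy becomes a matrix $\mathsf U^*$, which we determine up to bounded factors. Its determinant obeys

$$\boxed{\;\det\mathsf U^*\;\asymp\;\det\mathsf U\;\prod_e\sqrt{1-T_e}\;\prod_f(1+\lambda_f)\;} \tag{2}$$

The first product runs over all channels. The second has one factor per dot, and the $\lambda_f$ are logarithms of the reflection amplitudes, defined below. The sign $\asymp$ means that the ratio of the two sides lies between two positive constants that do not depend on the transmissions.

Two ingredients are borrowed. The dependence of the renormalization of a contact on the resistance of its surroundings is known for a conductor in an ohmic environment [13] and for tunnel junctions in granular metals [14]. The successive pinning of unequal channels was used for two channels in Ref. [15] and for a double dot in Ref. [10]. We show that this procedure can be carried through on every network, that it obeys a sum rule, and that its result remains valid when the energy scales are not separated.

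Section 2 defines the network and states the results. The model is analyzed in Sec. 3. The charging energies are derived for separated scales in Sec. 4 and for arbitrary transmissions in Sec. 5. Section 6 gives checks and applications.

## 2. The network and the closing sequence

We represent the device by a connected graph. The vertices $1,\dots,M$ are the dots, and the vertex $0$ stands for all the leads. Each of the $N$ edges $e$ is one channel, so a spin-degenerate contact counts as two edges.

The electrostatic energy is $(Q-n)^{T}\mathsf U(Q-n)$, where $Q_i$ is the electron number and $n_i$ the gate charge of dot $i$. The matrix $\mathsf U$ is positive, with eigenvalues of order $U$. We measure $n$ from the centre of a Coulomb valley and define $\mathsf U^*$ through the ground state energy,

$$E(n)-E(0)\simeq n^{T}\mathsf U^*n\qquad(n\to0).$$

The constants implied by $\asymp$ may depend on the graph and on $\mathsf U/U$.

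The results are expressed through a flow in a variable $\ell$, which corresponds to the energy $Ue^{-\ell}$:

$$s_e(0)=-\tfrac12\ln(1-T_e),\qquad \frac{ds_e}{d\ell}=-\rho_e(\ell). \tag{3}$$

A channel is removed at the value $\ell_e$ where $s_e$ reaches zero, with ties taken in any order. The channels not yet removed form the open network $H(\ell)$. The rate $\rho_e$ is the resistance between the two ends of $e$ when every channel of $H(\ell)$, including $e$, is a unit resistor. Thus $1/N\le\rho_e\le1$. A channel that lies on no loop is called a bridge, and has $\rho_e=1$.

Let $F$ be the set of channels that are bridges when they are removed. Exactly these removals increase the number of connected components, so $F$ has $M$ elements. It contains no loop, because the first channel removed from a loop is not a bridge. Hence $F$ is a spanning tree. Cutting $f\in F$ separates a set $A_f$ of dots from the leads in this tree, and we put

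$$\theta_f=2\pi\sum_{i\in A_f}n_i .$$

A *bundle* is the set of all channels that join the same two vertices. It is *separating* when its open channels are the only connection between these vertices in $H(\ell)$. We define $\lambda_f$ as the length of the interval of $\ell$ in which the bundle of $f$ is separating and has at least two open channels. If there is no such interval, $\lambda_f=0$.

Our main result is that, for all transmissions and all directions of $n$,

$$n^{T}\mathsf U^*n\;\asymp\;U\sum_{f\in F}e^{-\ell_f}(1+\lambda_f)\,\theta_f^{\,2}. \tag{4}$$

Equation (2) follows from this by Foster's theorem [16], which states that $\sum_{e\in H}\rho_e$ is the number of vertices minus the number of components. In our case this is the number of tree channels still open. Summing Eq. (3) over the open channels and integrating gives

$$\sum_{f\in F}\ell_f=\sum_e s_e(0),\qquad\text{that is,}\qquad \prod_{f\in F}e^{-\ell_f}=\prod_e\sqrt{1-T_e}. \tag{5}$$

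The map from $n$ to $\theta/2\pi$ is triangular with unit diagonal, so the determinant of Eq. (4) is Eq. (2).

## 3. Formulation of the model

### 3.1 The action and the electrostatic energy

We use the bosonized model of Refs. [1,3], in which the level spacing of the dots is neglected. Let $\phi_e/2\pi$ be the number of electrons that have passed through channel $e$. Then $Q=B\phi/2\pi$, where $B_{ie}$ is $+1$ if $e$ points into dot $i$, $-1$ if it points out of it, and zero otherwise. The action is

$$S=\sum_e\int\frac{d\omega}{2\pi}\frac{|\omega|}{4\pi}|\phi_e(\omega)|^2+\int d\tau\Big[(Q-n)^T\mathsf U(Q-n)-\sum_e\frac{Dr_e}{\pi}\cos\phi_e\Big], \tag{6}$$

with a cutoff $D\gg U$. For a nearly open channel $r_e=\sqrt{1-T_e}$. In general $r_e$ increases with $1-T_e$, and $r_e=\infty$ describes a closed channel. The reflection phases have been absorbed in $n$.

We orient the tree channels away from the leads and shift $\phi_f\to\phi_f+\theta_f$. This removes $n$ from the electrostatic term. The gates then enter only through factors $e^{\pm i\theta_f}$ at the backscattering vertices of the tree channels. At $n=0$ every term in the expansion of the partition function in the $r_e$ is positive, so this point is indeed the minimum of $E$.

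Without backscattering the propagator is $2\pi(|\omega|+B^T\mathsf UB/\pi)^{-1}$. For $|\omega|\ll U$ it reduces to $2\pi P/|\omega|$, where

$$P=1-Y,\qquad Y=B^T(BB^T)^{-1}B.$$

The matrix $P$ is the orthogonal projector onto loop currents. Since $BB^T$ is the conductance matrix of the network of unit resistors, $Y_{ee}=\rho_e$.

A mode with gap $m$ has variance $2\int_0^\infty d\omega\,e^{-\omega/D}/(\omega+m)=2\ln(D/\gamma m)$, where $\ln\gamma=0.577\ldots$ is Euler's constant. Averaging over the gapped modes turns the backscattering into

$$-\sum_e\mu_e\big(e^{i\theta_e}V_e+\text{h.c.}\big),\qquad \mu_e=\frac{r_e}{2\pi}\exp\Big\{\big[\ln(\gamma B^T\mathsf UB/\pi)\big]_{ee}\Big\}. \tag{7}$$

Here $\theta_e=0$ for $e\notin F$, and the logarithm acts on the nonzero eigenvalues only. The operator $V_e\propto e^{i\phi_e}$ is normalized by $\langle V_e(\tau)V_e^\dagger(0)\rangle=|\tau|^{-2P_{ee}}$. Taking the trace of the logarithm, we find

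$$\prod_e\mu_e=(\gamma/\pi)^M\det(BB^T)\,\det\mathsf U\,\prod_e\frac{r_e}{2\pi}. \tag{8}$$

The dimension of $V_e$ is $1-\rho_e$. The dimensionless coupling $x_e(\ell)=\mu_e(Ue^{-\ell})^{-\rho_e}$ is therefore of order $e^{-s_e(\ell)}$, with $s_e$ given by Eq. (3).

### 3.2 Short-time behaviour of the perturbation series

Products of the $V_e$ generate other operators, and many of them are relevant. We must show that they cannot overtake the couplings $x_e$. The argument applies to any open network $H$, with its own projectors $P$ and $Y$.

Consider a cluster with $m_e$ vertices in channel $e$. Let $k_e$ be the number of $V_e$ minus the number of $V_e^\dagger$. The cluster fuses into $e^{ik\cdot\phi}$, which has dimension $k^TPk$. The integral over the size $t$ of the cluster thus behaves as $\int t^{\eta}\,dt/t$, with

$$\eta=\sum_e m_e\rho_e+k^TPk-1 .$$

Suppose that $k\neq0$. Let $I$ be the set of channels with $k_e\ne0$, let $Y_I$ be the corresponding submatrix of $Y$, and let $y\le1$ be its largest eigenvalue. Since $Y_I$ is positive semidefinite and the $k_e$ are integers,

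$$\sum_em_e\rho_e\ge\operatorname{Tr}Y_I\ge y,\qquad k^TPk\ge(1-y)|k|^2\ge1-y.$$

Adding the two inequalities gives

$$\eta\ge0. \tag{9}$$

If the cluster has more than one vertex, equality requires three things:

- There is one vertex in each channel of $I$, and no other.
- The matrix $Y_I$ has rank one. The columns of $B$ in $I$ are then proportional, so these channels join the same two vertices.
- $Pk=0$. No other open path can then join these vertices.

Hence *$\eta$ vanishes only when one electron is backscattered, in the same direction, in each open channel of a separating bundle.* The other values of $\eta$ are discrete and are bounded away from zero.

A cluster with $k=0$ fuses into the unit operator. This gives an energy independent of the gates, and cancels from connected diagrams with further vertices. The next operator in its expansion has dimension one and gives a convergent integral. The cluster of a separating bundle also fuses into the unit operator, so its logarithm occurs only to the first power.

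The gate-dependent part of the series is therefore finite at short times, except for one logarithm per separating bundle. An operator of charge $k$ that starts with a coefficient of order $\prod_e x_e^{|k_e|}$ falls, relative to this running product, as $e^{-\eta\ell}$. No couplings other than the $\mu_e$ are needed.

### 3.3 Closing of one channel

We call the scales *separated* if the numbers $0,\ell_1,\dots,\ell_N$ differ from each other by at least $K\gg1$. When one coupling $x_g$ reaches unity, those of the other open channels are then $O(e^{-K/N})$ and can be treated as perturbations.

If $g$ is a bridge, $P_{gg}=0$ and $V_g$ is a constant. Its removal does not change the other resistances. Otherwise $\Delta=P_{gg}$ lies between 0 and 1, and we write

$$\phi_e=\frac{P_{eg}}{\Delta}\phi_g+\phi_e'.$$

In the Gaussian theory $\phi'$ is independent of $\phi_g$. Its propagator contains the matrix $P'_{ee'}=P_{ee'}-P_{eg}P_{ge'}/\Delta$. This is the projector onto the loop currents that avoid $g$, so it describes the network with $g$ removed.

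The field $\phi_g$ is governed by the boundary sine-Gordon model. For $\Delta<1$ this model pins the field at a minimum of the cosine below the energy $\mu_g^{1/(1-\Delta)}\asymp Ue^{-\ell_g}$. Tunneling between the minima has dimension $1/\Delta$ and is irrelevant [17]. All minima are equivalent here, since they differ by a shift of $2\pi$ around a loop through $g$.

Below the pinning energy, the factor $\exp(iP_{eg}\phi_g/\Delta)$ in $V_e$ is replaced by its expectation value. This factor has dimension $P_{eg}^2/\Delta$, which fixes the power of $\mu_g$:

$$\mu_e\;\to\;C_{eg}\,\mu_e\,\mu_g^{\,w_{eg}},\qquad w_{eg}=\frac{P_{eg}^2}{\Delta(1-\Delta)} . \tag{10}$$

The identity $P^2=P$ gives $\sum_{e\neq g}P_{eg}^2=\Delta(1-\Delta)$, and therefore

$$\sum_{e\ne g}w_{eg}=1. \tag{11}$$

The weight $w_{eg}$ has a simple meaning. It is the fraction of the Joule heat released in $e$ when a current is sent between the ends of $g$ through the remaining network.

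The positive number $C_{eg}$ depends only on $P_{eg}$ and $\Delta$. It is finite for $|P_{eg}|<1/2$, where the singularity $|\tau|^{-2|P_{eg}|}$ is integrable. By Eq. (11) this condition fails only if $\Delta=1/2$ and $w_{eg}=1$. In that case $e$ and $g$ form a separating bundle, which is treated in Sec. 4.2. The expression proposed and checked by Fateev *et al.* [18] reads

$$\ln C_{eg}=w_{eg}\ln\frac{2^{\Delta}\pi}{\Gamma(\Delta)}+\int_0^\infty\frac{dt}{t}\left[\frac{\big(e^t-1+e^{(1-\Delta)t}+e^{-\Delta t}\big)\sinh^2(P_{eg}t)}{2\sinh(\Delta t)\,\sinh t\,\sinh((1-\Delta)t)}-\frac{P_{eg}^2}{\Delta}\Big(\frac1{\sinh((1-\Delta)t)}+e^{-t}\Big)\right]. \tag{12}$$

Only numerical prefactors depend on this formula.

Since $\rho_e$ increases by $P_{eg}^2/\Delta$ when $g$ is removed, Eq. (10) changes $x_e$ only by a bounded factor. Higher orders in the small couplings correct $\mu_e$ by a small relative amount. They also produce operators of charge $k$ with coefficients $O(\prod_ex_e^{|k_e|})$, to which Sec. 3.2 applies.

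There remains the displacement of a pinned or gapped field from its minimum, which has dimension one. It is irrelevant when it multiplies a nonconstant vertex operator. When it stands alone, its coefficient is small and does not grow.

We have thus recovered the problem of Eq. (7) with one channel less. Repeating the step gives the whole closing sequence of Sec. 2.

## 4. The ground state energy for separated scales

### 4.1 The surviving harmonics

A term of the energy generated at the scale $\ell$ has a charge $k$ with $Pk=0$ on $H(\ell)$. It multiplies $\exp(i\sum_fk_f\theta_f)$, and its size per unit $\ell$ is at most of order $Ue^{-\sigma_k(\ell)}$, where

$$\sigma_k(\ell)=\ell+\sum_{e\in H(\ell)}|k_e|\,s_e(\ell).$$

The condition $Pk=0$ says that $k$ is orthogonal to all loops, so it survives the removal of channels. By Eq. (9), $d\sigma_k/d\ell=-\eta\le0$ as long as some channel with $k_e\ne0$ is open. Following $\sigma_k$ up to $\ell_f$, we obtain

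$$\sigma_k(\ell)\ge\ell_f\qquad\text{whenever }k_f\neq0 . \tag{13}$$

Suppose now that $\sum_{f\in F}|k_f|\ge2$. Among the tree channels that occur in $k$, let $f'$ be the first to become a bridge, and let this happen at $\ell'$. At that point every open channel has $s_e\ge K/N$.

Since $\ell'+s_{f'}(\ell')=\ell_{f'}$ and $k$ contains at least one more unit of charge, we have $\sigma_k(\ell')\ge\ell_{f'}+K/N$. Removing one unit from $|k_{f'}|$ preserves $Pk=0$, because $f'$ is a bridge. Equation (13) for the reduced charge then gives $\sigma_k(\ell')\ge\ell_f+K/N$ for every other tree channel in $k$.

Contributions from $\ell<\ell'$ decrease exponentially with $\ell'-\ell$, since $\eta>0$ for such a $k$. For $\ell>\ell'$ the channel $f'$ couples to the others only through the dimension-one operator of Sec. 3.3. Its coefficient stays of order $x_{f'}(\ell')$, so the same small factors appear.

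A higher harmonic is therefore exponentially small in $K$ compared with $Ue^{-\ell_f}(1+\lambda_f)$, for each $f$ that it contains. We are left with

$$E(n)=\text{const}-\sum_{f\in F}E_f\cos\theta_f . \tag{14}$$

### 4.2 Determination of the amplitudes

The first harmonic in $\theta_f$ has one unit of charge in each open channel that connects $A_f$ to the rest of the graph. Its exponent $\eta$ is positive until these channels have been reduced to one bundle. Earlier scales are negligible.

If $\lambda_f=0$, only $f$ itself is open at that point. Then

$$E_f=2\mu_f\asymp Ue^{-\ell_f}, \tag{15}$$

where $\mu_f$ is found from Eqs. (7) and (10) at the stage when $f$ has become a bridge. The relative error is exponentially small in $K$.

If $\lambda_f>0$, the bundle is separating while it still has $p\ge2$ open channels. Between these channels $P_{ee'}=-1/p$, and the energy in order $p$ is

$$-2\cos\theta_f\,\prod_{j=1}^p\mu_j\int d\tau_2\cdots d\tau_p\prod_{i<j}|\tau_i-\tau_j|^{-2/p}.$$

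The integral equals $J_p\int dt/t$. To find $J_p$ we use Dyson's integral [19], valid for $a<1/p$:

$$\int_0^{2\pi}d^p\alpha\prod_{i<j}|e^{i\alpha_i}-e^{i\alpha_j}|^{-2a}=(2\pi)^p\,\frac{\Gamma(1-pa)}{\Gamma(1-a)^p}.$$

As $a\to1/p$, the region where all points coincide contributes $2\pi J_p/[(p-1)(1-pa)]$. Comparison of the poles gives

$$J_p=\frac{(p-1)(2\pi)^{p-1}}{\Gamma(1-1/p)^p},\qquad E_f=2\sum_{p\ge2}J_p\,\delta\ell_p\prod_{j=1}^p\mu_j . \tag{16}$$

Here $\delta\ell_p$ is the length of the interval in which the bundle is separating with $p$ open channels, and the $\mu_j$ are the couplings in that interval. The crossover regions give a relative correction $O(1/\lambda_f)$.

Within a separating bundle $\sum_j\rho_j=1$, so $\ell+\sum_js_j(\ell)$ is constant and equal to $\ell_f$. Every product in Eq. (16) is thus of order $Ue^{-\ell_f}$. The terms are all positive and $\sum_p\delta\ell_p=\lambda_f$. In both cases we find

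$$E_f\asymp Ue^{-\ell_f}(1+\lambda_f),$$

which establishes Eq. (4) for separated scales.

The determinant can be described more precisely in this regime. Equation (14) gives $\det\mathsf U^*=(2\pi^2)^M\prod_fE_f$. By Eq. (11), the closing of a channel changes the product of all couplings only by a pure number. It follows from Eq. (8) that, for a given closing order, *the capacitances enter $\det\mathsf U^*$ at leading order only through $\det\mathsf U$.*

## 5. Arbitrary transmissions

The scales are not separated in a spin-degenerate or symmetric device, or when some channels reflect strongly. We reach these cases by comparison with separated ones.

### 5.1 Monotonicity

Expanding the free energy at inverse temperature $\beta$ to second order in $n$, we have

$$n^T\mathsf U^*n=n^T\mathsf Un-\lim_{\beta\to\infty}\frac2\beta\langle X^2\rangle,\qquad X[\phi]=\int_0^\beta d\tau\,n^T\mathsf UQ ,$$

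where the average is taken at zero gate charge. The dependence on $r_e$ follows from Ginibre's method, which Fröhlich and Park applied to sine-Gordon models [20].

Take two independent copies $\phi=u+v$ and $\tilde\phi=u-v$, with an infinitesimal mass to regulate the zero modes. The Gaussian action splits into identical functionals of $u$ and $v$, and $\cos\phi_e+\cos\tilde\phi_e=2\cos u_e\cos v_e$. Furthermore,

$$X[\phi]^2-X[\tilde\phi]^2=4X[u]X[v],\qquad \cos\phi_e-\cos\tilde\phi_e=-2\sin u_e\sin v_e .$$

Hence

$$\frac{\partial\langle X^2\rangle}{\partial r_e}=-\frac{4D}{\pi}\int d\tau\,\big\langle X[u]\sin u_e(\tau)\;X[v]\sin v_e(\tau)\big\rangle\le0 .$$

The sign follows on expanding the weight in powers of $\cos u\cos v$, since every term is then an integral of the square of a real Gaussian average. Thus $\mathsf U^*$, as a quadratic form, never decreases when a reflection is increased.

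### 5.2 Comparison with separated scales

The map from the $\ell_e$ to the initial values $s_e=\int_0^{\ell_e}\rho_e\,d\ell$ is continuous and one-to-one, and it is linear for each ordering of the $\ell_e$. A bounded change of $s$ therefore produces a bounded change of the $\ell_e$.

The logarithms also change by bounded amounts. For any bundle, $\lambda$ is the second largest of its $\ell_e$ minus the value of $\ell$ at which the last alternative path is broken, if this difference is positive. It vanishes for bundles without a tree channel. The right side of Eq. (2) consequently changes by a bounded factor, even if the tree changes.

Fix $K$ so large that Sec. 4 is accurate within a factor of two. The points that are not separated lie within a bounded distance of finitely many hyperplanes. Every cube of a sufficiently large fixed size then contains a separated point. For a given $s$ we can therefore choose three points at a bounded distance from it:

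- The point $s'$ is obtained by spreading the $\ell_e$ apart by $K$ without changing their order. It is separated and has the same tree as $s$.
- The point $s^+$ is separated, and all its components exceed those of $s$ and $s'$.
- For $s^-$, the channels with $s_e$ below a large fixed constant are closed completely, so that $s_e^-=0$. The other components are smaller than those of $s$ and $s'$, and are separated in the reduced network.

The closing may cut a cluster of dots off from the leads. The total charge of that cluster is then fixed near $n=0$. This gives one direction with stiffness of order $U$, in agreement with a tree channel that has $\ell_f=0$. Section 4 applies to the other directions, with one dot of the cluster as the reference vertex. Equation (2) thus holds at both $s^+$ and $s^-$.

By Sec. 5.1, both $\mathsf U^*(s)$ and $\mathsf U^*(s')$ lie between $\mathsf U^*(s^+)$ and $\mathsf U^*(s^-)$. The eigenvalues of $\mathsf U^*(s^+)^{-1}\mathsf U^*(s^-)$ are all at least one, and by Eq. (2) their product is bounded. Each of them is therefore bounded, and $\mathsf U^*(s)\asymp\mathsf U^*(s')$. Since Eq. (4) holds at $s'$, it holds at $s$. This completes the derivation of Eqs. (4) and (2).

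## 6. One, two and many dots

### 6.1 A single dot

For $M=1$ all channels belong to one separating bundle. With $2N_c$ equal channels, Eq. (2) becomes

$$U^*\asymp U(1-T)^{N_c}\,\big[1+|\ln(1-T)|\big].$$

This is Eq. (1) with a logarithmic factor. For one channel, Eq. (15) gives $E_1=\gamma Ur/\pi^2$. For two channels with $r_1\gg r_2$, Eq. (16) gives $E_1=(2\gamma/\pi^3)Ur_1r_2\ln(1/r_1^2)$. Both agree with the known solutions [3,15].

### 6.2 A chain of dots

A chain of $M\ge2$ dots with $M+1$ single channels provides a check in which the scales need not be separated. The graph is one loop, so all the $V_e$ coincide. The problem is a single boundary sine-Gordon model with $\Delta=1/(M+1)$, as found for two dots in Ref. [9]. Its energy is

$$E=-a_M\Big|\sum_e\mu_ee^{i\theta_e}\Big|^{q},\qquad q=1+\frac1M,$$

where $a_M$ is a positive number. With $\mu=\sum_e\mu_e$, the second derivatives at $\theta=0$ are

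$$\frac{\partial^2E}{\partial\theta_f\,\partial\theta_{f'}}=qa_M\,\mu^{1/M}\Big(\mu_f\delta_{ff'}-\frac{\mu_f\mu_{f'}}{\mu}\Big).$$

The determinant of this matrix is $(qa_M)^M\prod_e\mu_e$, with the product taken over all $M+1$ channels. Equation (8), with $\det(BB^T)=M+1$, then gives

$$\det\mathsf U^*=\frac{M+1}{2\pi}\,(\gamma qa_M)^M\,\det\mathsf U\,\prod_er_e .$$

For weak reflection, Eq. (2) is here an equality with one and the same constant for all ratios of the $r_e$.

### 6.3 The double dot with five contacts

In the device of Ref. [2], each dot has two spin-degenerate contacts to the leads, and a fifth contact joins the dots. Let $R_1$ and $R_2\le R_1$ be the reflection probabilities of the lead contacts of dots 1 and 2, and $R_m$ that of the middle contact. With all channels open, $\rho=3/16$ for a lead channel and $\rho=1/4$ for a middle channel.

If $R_m>R_1^{4/3}$, the middle contact closes first, at $\ell=4s_m$. The lead channels of dot $i$ then have $s_i-3s_m/4$ left and continue with $\rho=1/4$. They close at $\ell=4s_i+s_m$, and so

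$$U^*_{ii}\asymp U\,R_i^2R_m^{1/2}\Big[1+\ln\frac{R_m^{3/2}}{R_i^2}\Big]. \tag{17}$$

For five equal contacts this is $U(1-T)^{5/2}[1+|\ln(1-T)|]$. Equation (1), applied to a dot with three contacts, would give the power 3. The shared contact counts one half for each dot.

If $R_m<R_1^{4/3}$, the lead contacts of dot 1 close first, at $\ell=16s_1/3$. The middle contact follows at $2s_m+8s_1/3$, and the lead contacts of dot 2 at $4s_2+4s_1/3$. The result is

$$n^T\mathsf U^*n\asymp UR_mR_1^{4/3}\Big[1+\ln\frac{R_1^{4/3}}{R_m}\Big]n_1^2+UR_2^2R_1^{2/3}\Big[1+2\ln\frac{R_1}{R_2}\Big](n_1+n_2)^2 . \tag{18}$$

For $R_1\to1$ we recover the exponents $N_c=1$ and $N_c=2$ used in the two experiments of Ref. [2]. In both Eq. (17) and Eq. (18) the powers multiply to $R_1^2R_2^2R_m$, as Eq. (2) requires.

## 7. Summary and discussion

We have extended the scaling law for the charging energy from one dot to every finite network. The channels close in a sequence determined by the resistances of the circuit, and the sequence selects a spanning tree whose branches carry the charging energies. A channel that closes passes its reflection amplitude on to the others with exponents that add up to one. For this reason the individual energies depend on the geometry, while the power law for their product does not.

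In a network the single-dot law survives only as a lower bound. Applying Eq. (13) at $\ell=0$ to the channels attached to dot $i$ gives $U^*_{ii}\gtrsim U\prod\sqrt{1-T_e}$, with the product over these channels. Equation (17) shows that the true value can be larger by a power of the reflection.

The sum rules (5) and (11), the inequality (9) and the monotonicity are exact. The closing sequence is a renormalization group derivation, controlled by the separation of scales, and is not a mathematical construction of the field theory. Its nonperturbative input is the known pinning of the boundary sine-Gordon model.

The constants in Eqs. (2) and (4) are not claimed to be uniform in the number of channels. Equation (14) requires separated scales; without them, critical points can occur away from the valley centre [9,10]. The temperature and the level spacing must lie below the smallest of the energies $Ue^{-\ell_f}$.

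A direct test would be to measure how the charging energy of one dot depends on the lead contacts of its neighbour. Equation (18) predicts the power $R_1^{2/3}$ for dot 2, although those contacts do not touch it.
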